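# The Weil–Petersson Form in the E-Coordinate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Luo's E-coordinate identifies the Teichmüller space of a surface with fixed boundary lengths with an open convex polytope. Luo conjectured that the Weil–Petersson form has an explicit expression in this coordinate. We find one: the form is Kontsevich's constant form plus Penner's form evaluated on the gradient of Luo's energy. We also invert the E-coordinate explicitly, and we show that the expression can be put in closed form in the E-coordinate alone if and only if the Euler characteristic is $-1$ or $-2$. As a consequence, the Weil–Petersson volume form dominates the Kontsevich volume form at every point.

## §1. Introduction

**1.1.** This paper strengthens the main theorem of [Lu1] from a diffeomorphism to a symplectomorphism with an explicit symplectic form, as conjectured there. It also determines how explicit such a formula can be.

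Throughout, $S$ is a compact connected oriented surface with $r\ge1$ boundary components and $\chi(S)<0$. Hyperbolic metrics have geodesic boundary. The Teichmüller space is $T(S)$, and $T(S,l)$ is the subspace on which the boundary lengths are $l\in\mathbf R^r_{>0}$. We write $2N=\dim T(S,l)$. The Weil–Petersson form $\omega$ on $T(S,l)$ has Wolpert's normalization $\sum d\ell\wedge d\tau$, with the sign fixed in 3.2.

**1.2.** We first recall Luo's theorem. An ideal triangulation $T$ with edge set $E$ cuts $S$ into $n=-2\chi(S)$ hexagons. A hexagon has three *x-arcs* in $\partial S$, alternating with three *sides*. The sides are glued in pairs to form the edges, and the two sides of an edge may lie in the same hexagon.

A metric makes the hexagons right-angled, and the edge lengths $y\in\mathbf R^E_{>0}$ are coordinates on $T(S)$. In a hexagon, let $x_i$ be the length of the x-arc opposite to the $i$-th side, and put $t_i=(x_j+x_k-x_i)/2$. Here and below $\{i,j,k\}=\{1,2,3\}$. The *E-coordinate* of an edge $e$ with sides $h,h'$ is $z_e=t_h+t_{h'}$.

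**Theorem** ([Lu1, theorem 1.2]). *The E-coordinate is a real analytic diffeomorphism from $T(S,l)$ onto a convex polytope $P_l$. The polytope consists of the $z\in\mathbf R^E$ whose sum along each fundamental edge cycle is positive, and whose sum along the edges met by the $j$-th boundary component is $l_j$.*

The union $P$ of the $P_l$ is an open cone, which we identify with $T(S)$. Luo's proof maximizes a strictly concave dilogarithmic energy over the length structures with E-invariant $z$. Let $V(z)$ be the maximum. By [Lu1, corollary 2.2 and lemma 3.1],
$$\frac{\partial V}{\partial z_e}=u_e,\qquad\text{where } u_e=\ln\cosh(y_e/2).\tag{1.1}$$

**1.3.** We need three more objects. Orient $\partial S$ so that $S$ lies on its left, and number the sides of each hexagon counterclockwise. Let $B$ be the skew-symmetric $E\times E$ matrix
$$B_{ef}=\#\{\text{x-arcs running from }e\text{ to }f\}-\#\{\text{x-arcs running from }f\text{ to }e\}.$$

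The polytopes $P_l$ have a common tangent space $U\subset\mathbf R^E$, on which all boundary sums vanish. If $e_1,\dots,e_k$ are the edges met in order along a boundary component $b$, then *Kontsevich's form* on $U$ is
$$\Omega=\frac12\sum_b\ \sum_{1\le i<j\le k}dz_{e_i}\wedge dz_{e_j}.$$

For an edge or a side, put $c=\cosh(y/2)$, $s=\sinh(y/2)$ and $p=s^2$. For a hexagon $H$, put
$$\kappa=1+p_1+p_2+p_3,\qquad R=\sqrt{\kappa^2+4p_1p_2p_3},$$
$$(M_H)_{ii}=\frac{c_i^2}{p_i}\,\frac{\kappa}{R},\qquad (M_H)_{ij}=-\frac{\kappa-2p_k}{R}.\tag{1.2}$$
Let $M$ be the matrix of the quadratic form $\sum_HM_H$ on $\mathbf R^E$. We will see that $M$ is positive definite and that $M^{-1}=-\operatorname{Hess}V$.

**1.4.** The first result is the conjectured formula. It holds on the whole polytope, for every triangulation and all boundary lengths.

**Theorem 1.1.** *The E-coordinate is a symplectomorphism from $(T(S,l),\omega)$ onto $P_l$ equipped with the form*
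$$\Omega+2\sum_H\big(du_1\wedge du_2+du_2\wedge du_3+du_3\wedge du_1\big),\qquad u=\nabla V(z).\tag{1.3}$$
*Equivalently, $\omega(\xi,\eta)=\Omega(\xi,\eta)+2\langle M^{-1}\xi,BM^{-1}\eta\rangle$ for $\xi,\eta\in U$. The shear coordinate of the spiralling triangulation associated to $T$ is*
$$\sigma=z-B\,\nabla V(z).\tag{1.4}$$

To evaluate (1.3) at a given $z$, one has to recover the lengths $y$. The next theorem does this in two ways. Put $q_e=e^{-z_e}$, and let $K=\mathbf C(q_e:e\in E)$, a field of functions on $P$.

**Theorem 1.2.** *(a) Let $z^*\in P$. From any starting point in $\mathbf R^E_{>0}$, the iteration*
$$\sinh(y_e^{+}/2)=\sinh(y_e/2)\,\exp\frac{z_e(y)-z_e^*}{6}$$
*converges at a geometric rate to the length vector with E-coordinate $z^*$.*

*(b) The functions $\cosh y_e$ and the coefficients of $\omega$ all lie in one extension of $K$ of degree at most $4^{|\chi(S)|-1}$. This extension is obtained from the system (4.2) of quadratic equations, which has one unknown for each hexagon.*

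The strongest reading of the conjecture asks for a finite formula in $z$ alone. We say that a function on $P$ is *in closed form* if, on some ball, it lies in the last field of a tower $K=K_0\subset\dots\subset K_m$ of fields of meromorphic functions of the following kind: $K_{i+1}=K_i(g)$, and either all first partial derivatives of $g$, or all those of $\ln g$, lie in $K_i$. This allows any finite combination of arithmetic operations, radicals, exponentials, logarithms, dilogarithms, derivatives and primitives. We say that $\omega$ is in closed form if $\omega(\xi,\eta)$ is, for all $\xi,\eta\in U$. Thus we ask for one formula valid for all $l$, which is itself a linear function of $z$.

**Theorem 1.3.** *For any ideal triangulation of $S$, the form $\omega$ is in closed form in the E-coordinate if and only if $\chi(S)\ge-2$. Its coefficients are rational in $q$ if $\chi(S)=-1$, and expressible by radicals in $q$ if $\chi(S)=-2$. If $\chi(S)\le-3$, then even the density $\omega^N/\Omega^N$ is not in closed form.*

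The spine construction identifies the moduli space with the space of metric ribbon graphs of perimeters $l$. Its top cells are the sets $\{z\in P_l:z>0\}$, for varying $T$, with $z$ as the edge lengths (see [Mo2], [Do]). The forms $\Omega^N/N!$ on these cells define the Kontsevich measure.

**Corollary 1.4.** *Suppose $N\ge1$. At every point of $P_l$,*
$$\rho:=\frac{\omega^N}{\Omega^N}=\frac{\det(M+B)}{\det M}>1.$$
*The total variation distance between the Weil–Petersson and Kontsevich probability measures on moduli space is at most $C/|l|^2$, where $C$ depends only on $S$.*

**1.5.** The proofs go as follows. Identity (1.4) comes from a computation in one hexagon. In the shear coordinate, $\omega$ is the constant form $\Omega$. Substituting (1.4) gives two quadratic terms and two cross terms, and the cross terms cancel because $u$ is a gradient.

Theorem 1.2(b) follows from Bézout's theorem and a sign symmetry. For theorem 1.3 we degenerate the metric along a tree of five hexagons. In the limit, computing $\rho$ amounts to inverting the rational function $(c^2-1)^4/c^3$, whose monodromy group is not solvable.

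**1.6.** The closest earlier work is Mondello's [Mo1], which computes the Weil–Petersson Poisson bivector in the length coordinate $y$. In the E-coordinate, the results we know of are asymptotic. Mondello [Mo1] and Do [Do] show that the rescaled form tends to $\Omega$ as the boundary lengths go to infinity. For comparable boundary lengths, Talbott [Ta] bounds $1/\rho$ when the ribbon graph has no short cycle, and shows that $1/\rho=1+O(e^{-\eta/2})$ when all its edges are longer than a large $\eta$. Theorem 1.1 replaces these limits by an identity.

The second term of (1.3) is Penner's formula [Pe] for the Weil–Petersson form of the cusped surface with $\lambda$-lengths $\cosh(y_e/2)$. The first term represents $\frac12\sum l_j^2\psi_j$ by [Ko]. So (1.3) is a pointwise counterpart of Mirzakhani's identity $[\omega]=2\pi^2\kappa_1+\frac12\sum l_j^2\psi_j$ [Mi2].

We rely on the description of $\omega$ in shear coordinates due to Fock [Fo] (see also [SB], [CP]). Budd, Meeusen and Zonneveld [BMZ] use that description to compute the Weil–Petersson measure in genus zero from a different spine. The parameterization of [Lu1] was extended in another direction, to a family of coordinates, by Luo [Lu2] and Guo [Gu].

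**1.7.** Section 2 contains the trigonometry. Theorem 1.1 and corollary 1.4 are proved in section 3, and theorems 1.2 and 1.3 in section 4.

## §2. The right-angled hexagon

**2.1.** The cosine law is $\cosh y_i=(\cosh x_i+\cosh x_j\cosh x_k)/(\sinh x_j\sinh x_k)$. Adding and subtracting $1$, and using $x_i=t_j+t_k$, gives
$$c_i^2=\frac{\cosh(t_1+t_2+t_3)\cosh t_i}{\sinh x_j\sinh x_k},\qquad p_i=\frac{\cosh t_j\cosh t_k}{\sinh x_j\sinh x_k}.\tag{2.1}$$
Note also that $\kappa-2p_i=c_j^2+c_k^2-c_i^2$. The first formula of the next lemma is known; see [Mo1].

**Lemma 2.1.** *(a) We have $\sinh t_i=\dfrac{\kappa-2p_i}{2c_jc_ks_i}$ and $\cosh t_i=\dfrac{R}{2c_jc_ks_i}$.*

*(b) The number $w_H=\tanh(y_i/2)\cosh t_i$ does not depend on $i$, and*
$$w_H^2\Big(1+\sum_{i<j}\tanh t_i\tanh t_j\Big)=1.$$

*(c) The matrix $-\partial t/\partial u$ equals $M_H$, and $0<M_H<3\operatorname{diag}(c_i^2/p_i)$ as quadratic forms.*

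**Proof.** (a) The addition formulas give
$$\cosh t_j\sinh x_j+\cosh t_k\sinh x_k-\cosh t_i\sinh x_i=2\sinh t_i\cosh t_j\cosh t_k.$$
Multiply by $\cosh(t_1+t_2+t_3)/(\sinh x_1\sinh x_2\sinh x_3)$. By (2.1) the result is $c_j^2+c_k^2-c_i^2=2c_jc_ks_i\sinh t_i$. The second formula follows from the identity $(\kappa-2p_i)^2+4c_j^2c_k^2p_i=R^2$.

(b) By (a), $w_H=R/(2c_1c_2c_3)$ and $\tanh t_i=(\kappa-2p_i)/R$. Now use
$$R^2+\sum_{i<j}(\kappa-2p_i)(\kappa-2p_j)=4(1+p_1)(1+p_2)(1+p_3).$$

(c) Since $\partial/\partial u_j=c_j\,\partial/\partial c_j$, part (a) gives
$$\frac{\partial\sinh t_i}{\partial u_j}=\frac{\kappa-2p_k}{2c_jc_ks_i},\qquad\frac{\partial\sinh t_i}{\partial u_i}=-\frac{c_i^2}{p_i}\,\frac{\kappa}{2c_jc_ks_i}.$$
Dividing by $\cosh t_i$ gives (1.2). The matrix $\partial u/\partial t$ is negative definite by [Lu1, corollary 2.2], so $M_H>0$. Multiply $M_H$ on both sides by $\operatorname{diag}(s_i/c_i)$. The result is positive definite with trace $3\kappa/R<3$, so its eigenvalues are less than $3$. QED

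Summing over the hexagons, we get
$$\frac{\partial z}{\partial u}=-M,\qquad 0<M<6\Delta,\qquad\text{where }\Delta=\operatorname{diag}(c_e^2/p_e).\tag{2.2}$$
With (1.1), this shows that $M^{-1}=-\operatorname{Hess}V$.

**2.2.** Let $e,f,g$ be the sides of a hexagon in counterclockwise order, and put $s=s_e$. In the upper half plane, the distance $d$ between geodesics with endpoints $\zeta_1<\zeta_2$ and $\zeta_3<\zeta_4$, where $\zeta_2<\zeta_3$, satisfies
$$\cosh^2\frac d2=\frac{(\zeta_3-\zeta_1)(\zeta_4-\zeta_2)}{(\zeta_2-\zeta_1)(\zeta_4-\zeta_3)}.\tag{2.3}$$
Orient the three geodesics that contain the x-arcs so that the hexagon is on their left. By (2.3) we can place the hexagon so that $e$ joins the geodesic from $-1/s$ to $0$ and the geodesic from $s$ to $\infty$, and so that the third geodesic runs from $a$ to $b$ with $0<a<b<s$. We call this the *standard position* for $e$.

**Lemma 2.2.** *In standard position, $-\ln b=t_e-u_f+u_g$.*

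**Proof.** The side $f$ joins the geodesics $(-1/s,0)$ and $(a,b)$. The side $g$ joins $(a,b)$ and $(s,\infty)$. By (2.3),
$$c_f^2=\frac{(1+sa)b}{b-a},\qquad c_g^2=\frac{s-a}{b-a}.$$
Since $c_e^2=1+s^2$, it follows that $c_f^2+c_g^2-c_e^2=s\,(c_f^2/b-b\,c_g^2)$. Lemma 2.1(a) now gives
$$\sinh t_e=\frac12\Big(\frac{c_f}{b\,c_g}-\frac{b\,c_g}{c_f}\Big).$$
Hence $e^{t_e}=c_f/(b\,c_g)$. QED

## §3. Proofs of Theorem 1.1 and Corollary 1.4

**3.1.** The following fact is known in substance (compare [Ko], [Mo1], [Do]). We prove it because the constant matters.

**Lemma 3.1.** *The image of $B$ is $U$, and $\Omega(B\alpha,\xi)=2\langle\alpha,\xi\rangle$ for all $\alpha\in\mathbf R^E$ and $\xi\in U$.*

**Proof.** The number $(B\alpha)_e$ is a sum over the two sides of $e$. A side followed counterclockwise by $f$ and then $g$ contributes $\alpha_f-\alpha_g$.

Let $e_1,\dots,e_k$ be the edges along a boundary component, with indices modulo $k$. Let $g_i$ be the third side of the hexagon containing the x-arc from $e_i$ to $e_{i+1}$. The two sides of $e_i$ contribute
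$$\beta_i^+=\alpha_{e_{i+1}}-\alpha_{g_i},\qquad\beta_i^-=\alpha_{g_{i-1}}-\alpha_{e_{i-1}}.$$
Put $\gamma_i=\alpha_{e_i}+\alpha_{e_{i+1}}-\alpha_{g_i}$. Then
$$\gamma_i-\gamma_{i-1}=\beta_i^++\beta_i^-=(B\alpha)_{e_i},\qquad\gamma_i+\gamma_{i-1}=2\alpha_{e_i}+\beta_i^+-\beta_i^-.$$
The first identity shows that $B\alpha\in U$. It also shows that this boundary component contributes to $2\Omega(B\alpha,\xi)$ the amount
$$\sum_j\xi_{e_j}\Big(\sum_{i<j}(B\alpha)_{e_i}-\sum_{i>j}(B\alpha)_{e_i}\Big)=\sum_j\xi_{e_j}(\gamma_{j-1}+\gamma_j-2\gamma_0).$$
Since $\sum_j\xi_{e_j}=0$, this equals $\sum_j\xi_{e_j}(2\alpha_{e_j}+\beta_j^+-\beta_j^-)$.

Now sum over the boundary components. Each edge occurs once for each of its two ends, and $\beta^+$ and $\beta^-$ are exchanged between the two ends. The total is therefore $4\langle\alpha,\xi\rangle$.

The formula shows that no nonzero vector of $U$ is $\Omega$-orthogonal to the image of $B$. Hence this image is all of $U$. QED

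**3.2.** In the universal cover of $S$, each edge of $T$ joins two oriented boundary geodesics. Replace the edge by the geodesic joining their forward endpoints. This produces the *spiralling triangulation*. If an edge of it is $(0,\infty)$, and the adjacent ideal triangles have third vertices $b>0$ and $-1/b'<0$, then its *shear* is $\sigma_e=-\ln(bb')$.

We use the following theorem of Thurston and Fock ([Fo]; see [CP, section 2.1 and theorem 2.5]). The shears are real analytic coordinates on $T(S)$. The Weil–Petersson Poisson bracket, whose symplectic leaves are the $T(S,l)$, is $\{\sigma_e,\sigma_f\}=\pm\frac12B_{ef}$. The factor $\frac12$ corresponds to Wolpert's normalization and is absent in [CP]. The sign depends on the twist convention. We fix it so that, with tangent vectors to $T(S,l)$ written in the coordinate $\sigma$, we have $\omega(B\alpha,\xi)=2\langle\alpha,\xi\rangle$. By lemma 3.1 this says that
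$$\omega=\sigma^*\Omega\quad\text{on }T(S,l).\tag{3.1}$$

**3.3. Proof of theorem 1.1.** Lift an edge $e$ and put one of the two adjacent hexagons in standard position. The spiralling edge is then $(0,\infty)$, and the third vertex on this side is $b$.

The rotation $\zeta\mapsto-1/\zeta$ exchanges the two oriented boundary geodesics joined by $e$. It therefore moves the other hexagon into standard position, say with endpoint $b'$. So the other third vertex is $-1/b'$. Adding the two instances of lemma 2.2 gives $\sigma_e=z_e-(Bu)_e$, which is (1.4).

By (2.2), a tangent vector $\xi\in U$ in the coordinate $z$ is $-M^{-1}\xi$ in the coordinate $u$. It is therefore $\xi+BM^{-1}\xi$ in the coordinate $\sigma$. By (3.1) and lemma 3.1,
$$\begin{aligned}\omega(\xi,\eta)&=\Omega(\xi+BM^{-1}\xi,\ \eta+BM^{-1}\eta)\\&=\Omega(\xi,\eta)+2\langle M^{-1}\xi,\eta\rangle-2\langle M^{-1}\eta,\xi\rangle+2\langle M^{-1}\xi,BM^{-1}\eta\rangle.\end{aligned}$$
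The two middle terms cancel because $M$ is symmetric. By the definition of $B$, the last term is the value on $(\xi,\eta)$ of $2\sum du_e\wedge du_f$, summed over the x-arcs, where the x-arc runs from $e$ to $f$. This is the second term of (1.3). QED

**Example.** For the one-holed torus the two hexagons are congruent, so $t_i=z_i/2$. By (2.1), $u_i$ is $\frac12\ln(\cosh t_i\sinh x_i)$ plus a function independent of $i$. That function drops out of (1.3), and we get
$$\omega=(1+g_1g_2+g_2g_3+g_3g_1)\,dz_1\wedge dz_2,\qquad g_i=\frac1{e^{z_i}+1}+\frac1{e^{z_j+z_k}-1}.$$

**3.4. Proof of corollary 1.4.** By 3.3, $\omega$ is the pullback of $\Omega$ under the restriction of $I+BM^{-1}$ to $U$. This map induces the identity on $\mathbf R^E/U$. Hence
$$\rho=\det(I+BM^{-1})=\det(I+M^{-1/2}BM^{-1/2})=\prod_{j=1}^N(1+\mu_j^2)>1,$$
where $\pm i\mu_j$ are the nonzero eigenvalues of the skew-symmetric matrix $M^{-1/2}BM^{-1/2}$, which has rank $2N$.

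The top cells have full measure in moduli space (see [Ta, appendix B]). So the Weil–Petersson measure dominates the Kontsevich measure. Let $v(l)$ and $v_K(l)$ be their total masses. For each measurable set, its Weil–Petersson probability is at least $v_K/v$ times its Kontsevich probability. Applying this to a set and to its complement shows that the total variation distance is at most $1-v_K/v$.

By [Mi1], $v(l)$ is a polynomial of degree $N$ in $l_1^2,\dots,l_r^2$ in which every monomial of degree at most $N$ has a positive coefficient. By [Mi2] and [Ko], its top degree part is $v_K(l)$; see also [Do]. Hence $1-v_K/v\le C/|l|^2$. QED

## §4. Proofs of Theorems 1.2 and 1.3

**4.1. Proof of theorem 1.2(a).** The iteration is a Bregman gradient step, and we follow the argument of [BBT]. We work in the coordinate $u\in\mathbf R_{>0}^E$. Choose functions $f$ and $\phi$ with
$$\nabla f=z^*-z(u),\qquad\partial\phi/\partial u_e=\ln s_e.$$
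Their Hessians are $M$ and $\Delta$. By (2.2), the functions $f$, $\phi$ and $6\phi-f$ are strictly convex. By Luo's theorem, $f$ has a minimum at the point $u^*$ with E-coordinate $z^*$. The iteration reads $\nabla\phi(u^+)=\nabla\phi(u)-\frac16\nabla f(u)$.

Put $D(u',u)=\phi(u')-\phi(u)-\langle\nabla\phi(u),u'-u\rangle\ge0$. The convexity of $6\phi-f$, and then that of $f$, give
$$\begin{aligned}f(u^+)&\le f(u)+\langle\nabla f(u),u^+-u\rangle+6D(u^+,u)\\&\le f(u^*)+\langle\nabla f(u),u^+-u^*\rangle+6D(u^+,u)\\&=f(u^*)+6D(u^*,u)-6D(u^*,u^+).\end{aligned}$$
Thus the numbers $f(u)-f(u^*)\ge0$ are summable along the iteration. Since $f$ is strictly convex, the iterates converge to $u^*$. In the coordinate $\ln s$, the derivative of the iteration at the fixed point is $I-\frac16M\Delta^{-1}$. Its eigenvalues lie in $(0,1)$ by (2.2), so the rate is geometric. QED

**4.2. Proof of theorem 1.2(b).** Let the edge $e$ have sides $h\subset H$ and $h'\subset H'$. By lemma 2.1(b),
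$$\frac{w_{H'}}{w_H}=\frac{\cosh(z_e-t_h)}{\cosh t_h}=\cosh z_e-\sinh z_e\tanh t_h.$$
Hence $w_H\tanh t_h=\lambda_h(w)$, where
$$\lambda_h(w)=\frac{(1+q_e^2)\,w_H-2q_e\,w_{H'}}{1-q_e^2}.\tag{4.1}$$
Lemma 2.1(b) now says that for each hexagon $H$, with sides $1,2,3$,
$$F_H(w):=w_H^2+\lambda_1\lambda_2+\lambda_2\lambda_3+\lambda_3\lambda_1=1.\tag{4.2}$$

Fix a hexagon $H_0$. The equations $F_H=F_{H_0}$ define an intersection of $n-1$ quadrics in $\mathbf P^{n-1}$ over $K$. At $q=0$ they become $w_H^2=w_{H_0}^2$, which have finitely many solutions. By semicontinuity of the fibre dimension, there are finitely many solutions over the algebraic closure $\overline K$. By Bézout's theorem there are at most $2^{n-1}$.

Let $L$ be the field generated over $K$ by the functions $w_H/w_{H_0}$. It is a finite extension, say of degree $d$. It contains
$$a_h:=e^{-2t_h}=\frac{w_H-\lambda_h(w)}{w_H+\lambda_h(w)}.$$
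By (2.1),
$$p_i=\frac{a_i(1+a_j)(1+a_k)}{(1-a_ia_j)(1-a_ia_k)}.\tag{4.3}$$
So $L$ contains $\cosh y_e=1+2p_e$ and $R=(\kappa-2p_i)/\tanh t_i$. It therefore contains the entries of $M$ and the coefficients of $\omega$.

It remains to show that $d\le2^{n-2}=4^{|\chi(S)|-1}$. By (4.3), in each hexagon
$$s_1s_2s_3=e^{-(t_1+t_2+t_3)}\,\frac{\prod_i(1+a_i)}{\prod_{i<j}(1-a_ia_j)}.$$
Multiply over all hexagons. The left sides give $\prod_ep_e$ and the exponentials give $\prod_eq_e$. Using (4.3) once more, we get
$$\prod_eq_e=G(a)\tag{4.4}$$
for a rational function $G$ with integer coefficients. All $d$ conjugates of the point $[w]$ over $K$ satisfy (4.4).

The number of edges with exactly one side in $H_0$ is $1$ or $3$. Let $\iota$ be the automorphism of $K$ that changes the sign of $q_e$ for these edges, and extend $\iota$ to $\overline K$. Given a conjugate $[w]$, let $\tilde w$ be $\iota(w)$ with its $H_0$-coordinate negated. By (4.1), $\lambda_h(\tilde w)=\pm\iota(\lambda_h(w))$, with the minus sign exactly for the sides of $H_0$. Hence $[\tilde w]$ is again a solution, and $a_h(\tilde w)=\iota(a_h(w))$. It follows that $G(a(\tilde w))=-\prod_eq_e$.

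We have found $d$ further solutions, none of which satisfies (4.4). So $2d\le2^{n-1}$. QED

**4.3.** If $\chi(S)=-1$, then $L=K$. If $\chi(S)=-2$, then $[L:K]\le4$, so $L$ is contained in an extension by radicals. This proves the positive part of theorem 1.3. For the negative part we use a classical fact that goes back to Liouville (see [Kh]).

**Lemma 4.1.** *If a function is algebraic over $K$ and in closed form, then its Galois group over $K$ is solvable.*

**Proof.** Consider a step $K_i(g)$ of the tower in which $g$ is algebraic of degree $d$ over $K_i$. If the partial derivatives of $g$ lie in $K_i$, then $g-\operatorname{Tr}(g)/d$ is constant. If those of $\ln g$ do, then $g^d/\operatorname{Norm}(g)$ is constant. So each step is purely transcendental or cyclic.

Let $G_i$ be the Galois group over $K_i$ of the function's minimal polynomial over $K$. Then $G_{i+1}$ is normal in $G_i$ with cyclic quotient. So $G_m$ contains the last term of the derived series of $G_0$. That term is normal in the transitive group $G_0$ and fixes a root. Hence it is trivial. QED

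The density $\rho$ is a polynomial in the coefficients of $\omega$, and it lies in $L$. So the following proposition completes the proof of theorem 1.3.

**Proposition 4.2.** *If $\chi(S)\le-3$, then the Galois group of $\rho$ over $K$ is not solvable.*

**4.4. Proof of proposition 4.2.** The dual graph of $T$ is connected and trivalent, with at least six vertices. So it contains a tree $J$ with five vertices. We number the edges of $J$ by $1,2,3,4$. There are two possible shapes:

- a *path*, with the edges in this order;
- a *fork*, in which $1,2,3$ meet at a central vertex and $4$ is attached to the other end of $3$.

*Step 1: a degeneration.* Choose positive numbers $\nu_e$, for $e\ne1$, that are linearly independent over $\mathbf Q$ and satisfy $\nu_3>\nu_2$. For $c>1$ and small $\varepsilon>0$, consider the metric with
$$c_1=c,\qquad c_e=\varepsilon^{-\nu_e}\ \ (e=2,3,4),\qquad p_e=\varepsilon^{\nu_e}\ \ (e\notin J).$$
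Let $\varepsilon\to0$. In every hexagon, $p_ip_jp_k/\kappa^2\to0$. This is clear if some side is not in $J$, and for the centre of the fork it follows from $\nu_3>\nu_2$. Thus $R=\kappa+(2+o(1))p_ip_jp_k/\kappa$.

Put $A_i=s_ie^{t_i}$, so that $q_e=p_e/(A_hA_{h'})$. By lemma 2.1(a),
$$A_i=\frac{\kappa-2p_i+R}{2c_jc_k}=\frac{1+p_j+p_k+(1+o(1))\,p_ip_jp_k/\kappa}{c_jc_k}.$$
In a hexagon with a side outside $J$, this gives $A_i\sim(1+p_j+p_k)/(c_jc_k)$. If the side $i$ of such a hexagon belongs to $J$, then $A_i\sim c_jc_k$. At the centre of the fork we get $A_1\sim c_3/c_2$, $A_2\sim c_3/c$ and $A_3\sim c\,c_2$. Therefore
$$\begin{array}{lllll}
\text{path:}&q_1\sim\dfrac{c^2-1}{c_2},&q_2\sim\dfrac{c_2^2}{c\,c_3},&q_3\sim\dfrac{c_3^2}{c_2c_4},&q_4\sim\dfrac{c_4^2}{c_3};\\[3mm]
\text{fork:}&q_1\sim\dfrac{(c^2-1)c_2}{c_3},&q_2\sim\dfrac{c\,c_2^2}{c_3},&q_3\sim\dfrac{c_3^2}{c\,c_2c_4},&q_4\sim\dfrac{c_4^2}{c_3}.
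\end{array}$$
For $e\notin J$, the order of $q_e$ in $\varepsilon$ is $\nu_e$ plus an integer combination of $\nu_2,\nu_3,\nu_4$.

The $\nu_e$ are independent. So the Laurent monomials in $q$ of order zero are exactly the powers of $q_1^4q_2^3q_3^2q_4$ for the path, and of $q_1^4q_2^{-1}q_3^2q_4$ for the fork. In both cases this monomial tends to
$$Q=\frac{(c^2-1)^4}{c^3}.$$

*Step 2: the limit of $\rho$.* By (1.2), the off-diagonal entries of $M$ stay bounded, and $M_{ee}\to\infty$ for $e\notin J$. Put $\theta=c^2/(c^2-1)$. For the path and the fork respectively, the $J\times J$ block of $M$ tends to
$$M_J=\begin{pmatrix}2\theta&-1&0&0\\-1&2&-1&0\\0&-1&2&-1\\0&0&-1&2\end{pmatrix},\qquad M_J=\begin{pmatrix}2\theta&1&-1&0\\1&2&-1&0\\-1&-1&2&-1\\0&0&-1&2\end{pmatrix}.$$
Both matrices have determinant $8\theta-3>0$. The block $B_J$ of $B$ has entry $\pm1$ for adjacent edges of $J$, and entry $0$ otherwise.

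For the path, $M_J+B_J$ is tridiagonal, and one entry of each symmetric off-diagonal pair vanishes. So its determinant is $16\theta$. For the fork, transposing if necessary, we may assume $B_{12}=B_{23}=B_{31}=1$. Then the first column of $M_J+B_J$ is $(2\theta,0,0,0)$, and the remaining block is tridiagonal of the same type as before. The determinant is again $16\theta$.

Divide row $e$ of both $M+B$ and $M$ by $M_{ee}$, for each $e\notin J$. We find that $\rho$ tends to
$$\bar\rho=\frac{\det(M_J+B_J)}{\det M_J}=\frac{16\,\theta}{8\theta-3}=\frac{16\,c^2}{5c^2+3}.$$

*Step 3: a valuation.* Let $\mathbf F$ be the field of formal series $\sum_\nu f_\nu(c)\,\varepsilon^\nu$, with $f_\nu\in\mathbf C(c)$ and real exponents, only finitely many of which lie below any given bound. By the binomial series, each $c_e$ and each $R_H$ has an asymptotic expansion in $\mathbf F$ along our family.

This defines a homomorphism to $\mathbf F$ from the ring $\mathbf C[c_e,R_H]$ of functions on $T(S)$. It is injective on $\mathbf C[c_e]$, because the $\nu_e$ are independent. Since $\mathbf C[c_e,R_H]$ is a domain integral over $\mathbf C[c_e]$, the homomorphism is injective. It therefore extends to the fraction field, which contains $K$ and $\rho$.

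The order in $\varepsilon$ is thus a valuation on $K(\rho)$, and the residue of $\rho$ is $\bar\rho$. The residue field of $K$ is $\mathbf C(Q)$. Indeed, two monomials in $q$ of the same order differ by a power of the monomial found in step 1. Since $Q$ is not constant, no cancellation occurs among their leading terms.

*Step 4: conclusion.* Suppose that the Galois closure of $K(\rho)/K$ has solvable group, and extend the valuation to this closure. Its residue field is a Galois extension of $\mathbf C(Q)$ whose group is a quotient of the decomposition group [ZS, chapter VI, §12]. So this group is solvable.

The residue field contains $\bar\rho$, and hence $c^2$. It also contains $c^3=(c^2-1)^4/Q$, and hence $c$. So the monodromy group of the degree $8$ map $c\mapsto Q$ is solvable.

But $Q$ has a pole of order $5$ at $c=\infty$, so the order of this group is divisible by $5$. A primitive solvable group of degree $8$ lies in $\mathrm{AGL}(3,2)$, which has order $2^6\cdot3\cdot7$. A transitive imprimitive group of degree $8$ lies in $S_2\wr S_4$ or $S_4\wr S_2$. None of these groups has order divisible by $5$. This is a contradiction. QED
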